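\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\Sp}{\mathscr{M}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ran}[1]{X\times A_K^n(#1)}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dlog}{dlog}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{convention}[thm]{Convention}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{\large\textbf{On a direct proof of the Fuchs theorem\\
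over relative $p$-adic polyannuli}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Wang's $p$-adic Fuchs theorem for logarithmic
$\nabla$-modules on polyannuli over a smooth rigid base. The projectors onto
the summands are limits of explicit finite sums, formed by averaging generators
of the module and of its dual over $p$-power roots of unity. We assume no form
of the Fuchs theorem, not even over a field. The same argument proves the
generalized Fuchs theorem, for any Liouville partition of the exponent, for
relative $\nabla$-modules over any connected reduced base.
\end{abstract}

\section*{Introduction}

Fix a field $K$ of characteristic zero, complete for a nonarchimedean absolute
value with residue characteristic $p>0$. A $\nabla$-module with the Robba
condition on an open annulus over $K$ has an exponent, which is a finite family
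of $p$-adic integers. The $p$-adic Fuchs theorem of Christol and Mebkhout
\cite{CM} says that, when the differences of these numbers are non-Liouville,
the module splits according to their classes modulo $\ZZ$. A second proof, based
on the action of $p$-power roots of unity, is due to Dwork \cite{Dw}; see also
\cite{Ked10} Chapter 13. Gachet \cite{Gac} carried it over to polyannuli. The
generalized theorem, where the splitting follows a Liouville partition of the
exponent, was obtained by Kedlaya and Shiho \cite{Ked15,KS} on annuli and by Wang
\cite{W1} on polyannuli.

Polyannuli over a rigid base $X$ have also been studied. Kedlaya \cite{Ked22}
considered exponents of relative connections. Shiho (\cite{Shi} Proposition 2.4)
showed that, under conditions on the exponents, unipotence of a
log-$\nabla$-module spreads from the fiber over the Shilov boundary of $X$ when
this boundary is a single point. Wang (\cite{W2} Theorem 4.18) then proved the
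Fuchs theorem for log-$\nabla$-modules over every connected smooth $X$. His proof
starts from the theorem over a field and from Shiho's result. It reaches a
general base through finite \'etale maps to polydiscs, pushforward, extension
across the logarithmic divisor and Galois descent. It also needs the exponent to
be the same on all fibers, and this is proved using a Quillen--Suslin type
theorem, triangulations of curves and chains of curves joining two points.

In this paper we prove Wang's theorem without any of these ingredients
(Theorem \ref{main}). Apart from basic facts on affinoid algebras and spectral
radii, we quote only the classical growth estimate of Dwork and Robba. The idea
is the following. Over an affinoid, write the identity of the module as
$\sum_m e_m\otimes f_m$, with $f_m$ in the dual. The $p^k$-th roots of unity
grade the module and its dual by $(\ZZ/p^k\ZZ)^n$, with projectors $\pi_a$. Let
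$Z_{k,\lambda}$ be the set of degrees whose nearest entry of the exponent lies
in the class $\lambda$. Then the projector onto the summand of class $\lambda$ is
\[
 \Pi_\lambda=\lim_{k\to\infty}\ \sum_m\sum_{a\in Z_{k,\lambda}}
 \pi_a e_m\otimes\pi_{-a}f_m .
\]
These sums involve neither a basis nor the inverse of a matrix, so they are
defined over the whole affinoid. Their convergence can therefore be tested at the
finitely many points of the Shilov boundary, one point at a time.

No derivation of the base appears in this formula. As a result we obtain the
generalized Fuchs theorem for relative $\nabla$-modules over any connected
reduced base (Theorem \ref{general}). For free modules on annuli over a base with
one-point Shilov boundary, a relative Fuchs theorem was announced by Christol,
according to \cite{W2} Remark 4.19.

Several of our tools are borrowed. Averaging over roots of unity, looking at
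constant terms of determinants, and comparing exponents by expanding a
determinant belong to Dwork's method, as presented in \cite{Ked10}. Over a field,
approximating a splitting by splittings along bases of eigenvectors is the method
of \cite{Ked15,KS,W1}. Adjusting such bases by monomials occurs in \cite{W2}
Proposition A.3. Testing the convergence of globally defined operators on a
generic fiber is the idea of the generization arguments in \cite{Ked07,Shi}. What
we add is the formula above, and a Cauchy--Binet argument which gives bases of
eigenvectors and the constancy of the exponent together.

The paper has three sections. Section 1 collects the definitions and the quoted
facts. In Section 2 we construct bases of eigenvectors and show that all fibers
have the same exponents. In Section 3 we construct the projectors and deduce the
two Fuchs theorems.

\subsection*{Notations}
\begin{enumerate}
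\item We normalize $|p|=p^{-1}$. We fix $n\geq1$ and variables
$t=(t_1,\dots,t_n)$, and use multi-index notation with
$|i|=|i_1|+\dots+|i_n|$. The norm of a matrix is the largest norm of an entry.
\item Points of a rigid space are taken in the sense of Berkovich. We write
$\Sp(R)$ for the spectrum of $R$ and $\HH(x)$ for the completed residue field at
$x$.
\item A polysegment $I\subset\RR_{>0}^n$ is a product of nonempty intervals, and
$A_K^n(I)$ is the polyannulus $(|t_1|,\dots,|t_n|)\in I$. A \emph{box} is a
polysegment $\prod_\nu[\alpha_\nu,\beta_\nu]$ with $\alpha_\nu<\beta_\nu$ in
$p^{\QQ}$. We write $J'\Subset J$ if $J'$ lies in the interior of $J$.
\item For $k\geq1$, put $G_k=(\ZZ/p^k\ZZ)^n$ and let $\mu_{p^k}$ be the group of
$p^k$-th roots of unity. For $a$ in $G_k$ or in $\ZZ_p^n$, put
\[
 \la a\ra_k=\min\{|i|:i\in\ZZ^n,\ i\equiv a \bmod p^k\}.
\]
For two $r$-tuples $a,b$ of such elements, put
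$d_k(a,b)=\min_\sigma\max_j\la a_j-b_{\sigma(j)}\ra_k$, where $\sigma$ runs over
all permutations. Both $\la\cdot\ra_k$ and $d_k$ satisfy the triangle inequality.
\end{enumerate}

\section{Preliminaries}

\subsection{Affinoid algebras and relative polyannuli}

Let $R$ be a reduced $K$-affinoid algebra and $X=\Sp(R)$. We use three standard
facts (\cite{Ber} Proposition 2.1.4, Corollary 2.4.5 and Corollary 7.4.2). The
supremum norm is a complete norm defining the topology of $R$. There is a finite
set $\cS\subset X$, the Shilov boundary, on which the absolute value of each
element of $R$ attains its maximum. Finally, if $X$ is connected as a rigid
space, then the topological space $\Sp(R)$ is connected.

For a box $J$, let $R_J$ be the ring of functions $g=\sum_{i\in\ZZ^n}g_it^i$ on
$\ran J$. For $x\in X$ and $\rho\in J$, put
\[
 |g|_{x,\rho}=\max_i|g_i(x)|\rho^i,\qquad
 |g|_{x,J}=\max_{\rho\in J}|g|_{x,\rho},\qquad
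 |g|_J=\max_{x\in X}|g|_{x,J}.
\]
The first two are also defined on the ring $\HH(x)_J$ of the fiber. The ring
$R_J$ is complete for the norm $|\cdot|_J$, and looking at each monomial gives
\begin{equation}\label{shilov}
 |g|_J=\max\{|g|_{x,\rho}:x\in\cS,\ \rho\text{ a vertex of }J\}.
\end{equation}
In particular, a function which vanishes on every fiber is zero.

We say that $g$ has \emph{degree} $a\in G_k$ if $g_i=0$ whenever
$i\not\equiv a\bmod p^k$.

\begin{lem}\label{decay}
For boxes $J'\Subset J$ there is $q\in(0,1)$, depending only on $J'$ and $J$,
such that every $g\in\HH(x)_J$ of degree $a\in G_k$ satisfies
$|g|_{x,J'}\leq q^{\la a\ra_k}|g|_{x,J}$. If $a=0$, then also
$|g-g_0|_{x,J'}\leq q^{p^k}|g|_{x,J}$.
\end{lem}
\begin{proof}
Write $J'=\prod_\nu[\alpha_\nu,\beta_\nu]$ and choose $q$ with
$\prod_\nu[q\alpha_\nu,\beta_\nu/q]\subset J$. Then
$|t^i|_{J'}\leq q^{|i|}|t^i|_J$ for all $i\in\ZZ^n$.
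\end{proof}

\subsection{The Robba condition and $p$-adic exponents}

From now on $I$ is an open polysegment. The definitions below are those used in
\cite{W2}.

\begin{defn}
Let $X$ be a rigid space over $K$. A \emph{relative $\nabla$-module} on $\ran I$
is a vector bundle $P$ with an integrable $\OO_X$-linear connection. We put
$\theta_\nu=\nabla(t_\nu\partial_{t_\nu})$ and write $P_x$ for the fiber over
$x\in X$. Let $F_{x,\rho}$ be the completion of $\HH(x)(t)$ for the $\rho$-Gauss
norm. The \emph{Robba condition} asks that $\nabla(\partial_{t_\nu})$ have
spectral radius $p^{-1/(p-1)}\rho_\nu^{-1}$ on $P_x\otimes F_{x,\rho}$, for all
$x\in X$, $\rho\in I$ and $\nu$.
\end{defn}

This condition passes to duals and to direct summands (\cite{Ked10} Lemma 6.2.8).
We use it through the following estimate in one variable $z$.

\begin{thm}[\cite{DR}; \cite{DGS} Chapter IV, Section 3]\label{DR}
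Let $L$ be a complete extension of $K$, let $\rho>0$, and let $F$ be the
completion of $L(z)$ for the $\rho$-Gauss norm. Let $(V,D)$ be a normed
differential module of dimension $r$ over $(F,d/dz)$ such that $D$ has spectral
radius $p^{-1/(p-1)}\rho^{-1}$. Then the operator norm of $z^jD^j/j!$ is
$O(j^{r-1})$ as $j\to\infty$.
\end{thm}

The estimate is usually stated for the matrices of these operators in a basis.
The two forms are equivalent by the Leibniz rule, since $z^j(d/dz)^j/j!$ has norm
at most $1$ on $F$.

Suppose that $P$ satisfies the Robba condition. For $\zeta\in\mu_{p^k}^n$, put
\[
 \zeta^*=\sum_{j\in\ZZ_{\geq0}^n}(\zeta-1)^j\binom{\theta}{j},\qquad
 \binom{\theta}{j}=\prod_\nu\binom{\theta_\nu}{j_\nu}
 =\prod_\nu\frac{t_\nu^{j_\nu}\nabla(\partial_{t_\nu})^{j_\nu}}{j_\nu!}.
\]
This series acts on sections after extending scalars to $K(\mu_{p^k})$; see
Lemma \ref{grading} for its convergence. A section $v$ has \emph{degree}
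$a\in G_k$ if $\zeta^*v=\zeta^av$ for all $\zeta\in\mu_{p^k}^n$. For functions
this agrees with the earlier notion, because $\zeta^*t^i=\zeta^it^i$.

\begin{defn}\label{exponent}
Let $P$ have rank $r$. A tuple $A=(A_1,\dots,A_r)$ of elements of $\ZZ_p^n$ is an
\emph{exponent of $P_x$} if there are a box $J\subset I$, a basis $\epsilon$ of
$P_x$ over $\HH(x)_J$, a constant $C$ and $r\times r$ matrices $S_k$ over
$\HH(x)_J$ such that, for all $k\geq1$:
\begin{enumerate}
\item the $j$-th member of $\epsilon S_k$ has degree $A_j\bmod p^k$;
\item $|S_k|_{x,J}\leq C^k$;
\item $|\det S_k|_{x,\rho}\geq1$ for all $\rho\in J$.
\end{enumerate}
Two tuples $A,B$ are \emph{weakly equivalent} if $d_k(A,B)=O(k)$. An
\emph{exponent of $P$} is a tuple weakly equivalent to an exponent of $P_x$ for
some $x\in X$.
\end{defn}

Allowing any polysegment with nonempty interior in place of $J$ gives the same
notion, since the conditions survive restriction to a box.

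\begin{defn}
An element $a\in\ZZ_p$ is \emph{non-Liouville} if $a\in\ZZ$ or
$\la a\ra_k/k\to\infty$. A tuple $A$ has \emph{non-Liouville differences} if all
coordinates of all $A_i-A_j$ are non-Liouville. We call a partition
$\{1,\dots,r\}=\coprod_\lambda N_\lambda$ \emph{separated} for $A$ if
$\la A_i-A_j\ra_k/k\to\infty$ whenever $i$ and $j$ lie in different parts. We
then put $\sA_\lambda=(A_j)_{j\in N_\lambda}$.
\end{defn}

In a Liouville partition in the sense of \cite{Ked15,W1,W2}, entries from
different parts differ in some coordinate by a non-Liouville number which is not
an integer. So Liouville partitions are separated. For the same reason, if $A$
has non-Liouville differences, its partition into classes modulo $\ZZ^n$ is
separated.

\begin{lem}[cf. \cite{Ked10} Proposition 13.4.5]\label{weak}
If $A$ has non-Liouville differences and $B$ is weakly equivalent to $A$, then
$B_j-A_j\in\ZZ^n$ for all $j$ after reordering $B$.
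\end{lem}
\begin{proof}
Choose permutations $\sigma_k$ with $\la B_j-A_{\sigma_k(j)}\ra_k=O(k)$. Then
$\la A_{\sigma_k(j)}-A_{\sigma_{k+1}(j)}\ra_k=O(k)$, so the class of
$A_{\sigma_k(j)}$ modulo $\ZZ^n$ is constant from some $k_0$ on, for every $j$.
Hence $a=B_j-A_{\sigma_{k_0}(j)}$ has representatives $i_k\in\ZZ^n$ modulo $p^k$
with $|i_k|=O(k)$. As $i_{k+1}\equiv i_k\bmod p^k$, this sequence is eventually
constant. Thus $a\in\ZZ^n$.
\end{proof}

\section{Frames and $p$-adic exponents over relative polyannuli}

In this section we show that an exponent of one fiber is realized by bases of
eigenvectors on every fiber and over every box.

\begin{convention}\label{setting}
Unless stated otherwise, $X=\Sp(R)$ is a reduced affinoid space and $P$ is a
relative $\nabla$-module of rank $r\geq1$ on $\ran I$ satisfying the Robba
condition. For a box $J\subset I$, let $M_J$ be the finite projective
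$R_J$-module of sections of $P$, and put $M_{x,J}=M_J\otimes_{R_J}\HH(x)_J$. We
identify $v\otimes w\in M_J\otimes M_J^\vee$ with the endomorphism
$u\mapsto w(u)v$. On the largest box under consideration, choose finitely many
$e_m\in M_J$ and $f_m\in M_J^\vee$ with
\[
 \id=\sum_m e_m\otimes f_m,
\]
and use their images on smaller boxes and on fibers. Each norm on functions
extends to vectors $v$, linear forms $w$ and endomorphisms $\phi$ by
\[
 |v|=\max_m|f_m(v)|,\qquad |w|=\max_m|w(e_m)|,\qquad
 |\phi|=\max_{m,m'}|f_m(\phi e_{m'})|.
\]
These norms are submultiplicative for evaluation, composition and tensor product,
and \eqref{shilov} holds for them. The modules are complete for $|\cdot|_J$,
being direct summands of finite free modules. Another choice of the $e_m,f_m$
gives equivalent norms.
\end{convention}

\subsection{Gradings and frames}

\begin{lem}\label{grading}
On each of $R_J$, $M_J$ and $M_J^\vee$, the operators
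\[
 \pi_a=p^{-nk}\sum_{\zeta\in\mu_{p^k}^n}\zeta^{-a}\zeta^*\qquad(a\in G_k)
\]
are well defined and have the following properties.
\begin{enumerate}
\item Their operator norms for $|\cdot|_J$ are at most $C^k$, with $C$
independent of $k$ and $a$.
\item For fixed $k$ they are orthogonal idempotents with sum $\id$, and the image
of $\pi_a$ is the set of elements of degree $a$. Degrees add under multiplication
by functions and under the pairing of $M_J^\vee$ with $M_J$.
\item They commute with restriction to smaller boxes and to fibers, and with
every bounded $K$-linear operator which commutes with $\theta_1,\dots,\theta_n$.
\end{enumerate}
\end{lem}
\begin{proof}
Apply Theorem \ref{DR} in each variable $t_\nu$, absorbing the other variables
into $L$, at the finitely many pairs $(x,\rho)$ of \eqref{shilov}. We find a
constant $c$ such that $\binom{\theta}{j}$ has operator norm at most
$c(1+|j|)^{nr}$. Since $|\zeta_\nu-1|\leq p^{-1/p^k}$, the series $\zeta^*$
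converges, and
\[
 \pi_a=\sum_j c_{a,j}\binom{\theta}{j},\qquad
 c_{a,j}=p^{-nk}\sum_\zeta\zeta^{-a}(\zeta-1)^j\in\QQ,\qquad
 |c_{a,j}|\leq p^{nk-|j|/p^k}.
\]
So $\pi_a$ is defined over $K$ and satisfies 3. Putting $u=|j|/p^k$, we bound its
norm by $c\,p^{nk}p^{nrk}\sup_{u\geq0}(1+u)^{nr}p^{-u}$, which proves 1.

The formal identity $(1+y)^\theta(1+y')^\theta=((1+y)(1+y'))^\theta$ shows that
$\zeta\mapsto\zeta^*$ is a group action. The Leibniz rule gives
$\zeta^*(gv)=\zeta^*(g)\zeta^*(v)$ and $\zeta^*(w(v))=(\zeta^*w)(\zeta^*v)$. Now
2 follows from the orthogonality of characters.
\end{proof}

Everything that follows rests on the identity
\begin{equation}\label{identity}
 \id=\sum_m\sum_{a\in G_k}\pi_ae_m\otimes\pi_{-a}f_m .
\end{equation}
To prove it, let $v$ have degree $c\in G_k$. In the expansion
$v=\sum_{m,a,b}(\pi_bf_m)(v)\,\pi_ae_m$, the term of index $(m,a,b)$ has degree
$a+b+c$. Applying $\pi_c$ keeps exactly the terms with $b=-a$.

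\begin{defn}
A \emph{frame} of $M_{x,J}$ of degree $b\in G_k^r$ is a basis $v_1,\dots,v_r$
such that $v_j$ has degree $b_j$. Its \emph{size} is the largest of the numbers
$|v_j|_{x,J}$ and $|v_j^*|_{x,J}$, where $(v_j^*)$ is the dual basis. For
$A\in(\ZZ_p^n)^r$, an \emph{$A$-system} of $M_{x,J}$ is a sequence of frames
$(v^{(k)})_{k\geq1}$ such that $v^{(k)}$ has degree $A\bmod p^k$ and size at most
$C^k$, for some constant $C\geq1$.
\end{defn}

\begin{rmk}\label{operations}
The notion of an $A$-system depends only on the fiber, and $A$-systems restrict
to smaller boxes. We also note the following.
\begin{enumerate}
\item In a frame of degree $b$, the form $v_j^*$ has degree $-b_j$, since
$(\zeta^*v_j^*)$ is dual to $(\zeta^*v_j)$.
\item If $(v^{(k)})_k$ is an $A$-system, so is $(v^{(k+1)})_k$. For the same
reason, it suffices to construct the frames of an $A$-system for large $k$.
\item From a frame of degree $b$ and size $H$, reordering and multiplying by
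monomials gives a frame of any prescribed degree $a\in G_k^r$. Its size is at
most $H\gamma^{d_k(a,b)}$, where $\gamma=\max_\nu|t_\nu^{\pm1}|_J$.
\end{enumerate}
\end{rmk}

\begin{lem}\label{frames}
Let $J\subset I$ be a box. There is a constant $C$ such that, for every large
$k$, the topological space $X$ has a finite open covering $\cU_k$ with the
following properties.
\begin{enumerate}
\item Every $U\in\cU_k$ meets the Shilov boundary $\cS$.
\item For every $U\in\cU_k$ there is $b_U\in G_k^r$ such that $M_{x,J}$ has a
frame of degree $b_U$ and size at most $C^k$ for all $x\in U$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose a box $J^+$ with $J\Subset J^+\subset I$, and write \eqref{identity} on
$J^+$ as a finite sum $\id=\sum_sv_s\otimes w_s$. The elements $v_s$ and $w_s$
have opposite degrees. By Lemma \ref{grading}, their norms on $J^+$ are at most
$H=C_1^k$ for a constant $C_1\geq1$. For each set $T$ of $r$ indices, put
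\[
 \Gamma_T=(w_s(v_{s'}))_{s,s'\in T},\qquad \Delta_T=\det\Gamma_T\in R_{J^+}.
\]
Then $\sum_T\Delta_T=1$. Indeed, after localizing at a prime ideal we may choose
a basis. The matrix $V$ with columns $v_s$ and the matrix $W$ with rows $w_s$
satisfy $VW=1$, and the Cauchy--Binet formula gives
$1=\sum_T\det V_T\det W_T=\sum_T\Delta_T$.

Let $\delta_T\in R$ be the constant term of $\Delta_T$. Since $\sum_T\delta_T=1$,
the open sets
\[
 U_T=\{x\in X:|\delta_T(x)|>1/2\}
\]
cover $X$. Let $\cU_k$ consist of the nonempty ones. Each of them meets $\cS$,
because $|\delta_T|$ attains its maximum on $\cS$.

Every term in the expansion of the determinant $\Delta_T$ has degree $0$. By
Lemma \ref{decay},
\[
 |\Delta_T-\delta_T|_J\leq q^{p^k}C_1^{2rk}\leq1/2
\]
for all $T$ once $k$ is large. So for $x\in U_T$, the function $\Delta_T$ is a
unit of $\HH(x)_J$ whose inverse has norm at most $2$. By Cramer's rule,
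$|\Gamma_T^{-1}|_{x,J}\leq2H^{2r-2}$. The forms
$v_s^*=\sum_{s'\in T}(\Gamma_T^{-1})_{ss'}w_{s'}$ are dual to the $v_s$
$(s\in T)$. These vectors therefore span a free direct summand of rank $r$, which
must be all of $M_{x,J}$. They form a frame of size at most $2H^{2r-1}$, whose
degree depends only on $T$.
\end{proof}

\subsection{Constancy of the exponent}

\begin{lem}[cf. \cite{Ked10} Theorem 13.5.6]\label{compare}
Let $J'\Subset J$ and $q$ be as in Lemma \ref{decay}, and let $a,b\in G_k^r$. If
$g$ is an $r\times r$ matrix over $\HH(x)_J$ whose $(i,j)$ entry has degree
$a_j-b_i$, then
\[
 |\det g|_{x,J'}\leq q^{d_k(a,b)}|g|_{x,J}^r .
\]
In particular, if $M_{x,J}$ has frames of degrees $a$ and $b$ and of size at most
$H$, then $q^{-d_k(a,b)}\leq H^{4r}$.
\end{lem}
\begin{proof}
Each term of $\det g$ has a factor $g_{ij}$ with
$\la a_j-b_i\ra_k\geq d_k(a,b)$, and we apply Lemma \ref{decay} to this factor.
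For frames $u,v$ of degrees $a,b$, take $g=(v_i^*(u_j))$. Both $g$ and $g^{-1}$
have norm at most $H^2$, so
$1\leq|\det g|_{x,J'}|\det g^{-1}|_{x,J'}\leq q^{d_k(a,b)}H^{4r}$.
\end{proof}

\begin{prop}[cf. \cite{W2} Theorem 2.25 and Proposition A.3]\label{constancy}
Let $X$ be a connected reduced rigid space and let $P$ be a relative
$\nabla$-module of rank $r$ on $\ran I$ satisfying the Robba condition. For
$A\in(\ZZ_p^n)^r$, the following conditions are equivalent:
\begin{enumerate}
\item $A$ is an exponent of $P$.
\item $M_{x,J}$ has an $A$-system for every $x\in X$ and every box $J\subset I$.
\item $A$ is an exponent of $P_x$ for every $x\in X$.
\end{enumerate}
\end{prop}
\begin{proof}
Any two points of $X$ are linked by a finite chain of overlapping connected
affinoids, so we may assume that $X$ is affinoid. The implication
3 $\Rightarrow$ 1 is trivial.

2 $\Rightarrow$ 3: Given an $A$-system, put $\epsilon=v^{(1)}$ and write
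$v^{(k)}=\epsilon S_k$. Then $|S_k^{\pm1}|_{x,J}\leq C^{2k}$, and hence
$|\det S_k|_{x,\rho}\geq C^{-2rk}$ for $\rho\in J$. For an integer $h$ with
$p^h\geq C^2$, the matrices $p^{-hk}S_k$ satisfy Definition \ref{exponent}.

1 $\Rightarrow$ 2: Let $A$ be weakly equivalent to an exponent $B$ of $P_y$,
given by a box $J_0$, a basis $\epsilon$ and matrices $S_k$. We may enlarge $J$
to contain $J_0$. For large $k$, take $\cU_k$ as in Lemma \ref{frames} and choose
$U_0\in\cU_k$ containing $y$. By Remark \ref{operations}, it suffices to prove
that $d_k(A,b_U)=O(k)$ uniformly in $U\in\cU_k$.

We first treat $U_0$. Let $v$ be the frame at $y$ given by Lemma \ref{frames},
and write $\epsilon=vW_k$ over $J_0$. Both $W_k$ and $W_k^{-1}$ have norm
$O(C^k)$. The matrix $g=W_kS_k$ expresses $\epsilon S_k$ in the basis $v$, so its
$(i,j)$ entry has degree $B_j-b_{U_0,i}$. For a fixed box $J'\Subset J_0$ and a
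suitable constant $C_2$, Definition \ref{exponent} gives
$|g|_{y,J_0}\leq C_2^k$ and $|\det g|_{y,J'}\geq C_2^{-k}$. By Lemma
\ref{compare}, $d_k(B,b_{U_0})=O(k)$, and hence $d_k(A,b_{U_0})=O(k)$.

Now let $U\in\cU_k$ be arbitrary. Since $X$ is connected, there is a chain
$U_0,U_1,\dots,U_s=U$ in $\cU_k$ in which consecutive members meet. In a shortest
such chain only consecutive members meet, so each point lies in at most two
members. Every member contains a point of $\cS$, and therefore $s<2\,\#\cS$. By
Lemma \ref{compare}, applied at a common point,
$d_k(b_{U_i},b_{U_{i+1}})\leq ck$ with $c$ independent of $k$ and of the chain.
Thus $d_k(b_{U_0},b_U)\leq2ck\,\#\cS$, as required.
\end{proof}

\section{The $p$-adic Fuchs theorems}

We obtain the projectors by cutting the sum \eqref{identity} into pieces. We then
check that they are unique and horizontal.

\subsection{Construction of the projectors}

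Keep Convention \ref{setting}, with $X$ connected. Let $A$ be an exponent of $P$,
and let $(N_\lambda)$ be a separated partition for $A$ with at least two parts.
Put
\[
 \ell_k=\min\{\la A_i-A_j\ra_k:i,j\text{ in different parts}\},
\]
so that $\ell_k/k\to\infty$. Call a sequence \emph{negligible} if its norm is
$O(C^{-k})$ for every $C>1$. Negligible sequences stay negligible after
multiplication by sequences of at most exponential growth. For $0<q<1$, the
sequence $q^{\ell_k/2}$ is negligible.

For each $a\in G_k$, choose an index $j$ which minimizes $\la a-A_j\ra_k$. Let
$Z_{k,\lambda}$ be the set of those $a$ whose chosen index lies in $N_\lambda$.
These sets partition $G_k$, and the triangle inequality gives
\begin{equation}\label{far}
 \la a-A_j\ra_k\geq\ell_k/2\qquad(a\in Z_{k,\lambda},\ j\notin N_\lambda).
\end{equation}
Fix boxes $J'\Subset J\subset I$ and define
\[
 E_{k,\lambda}=\sum_m\sum_{a\in Z_{k,\lambda}}\pi_ae_m\otimes\pi_{-a}f_m
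 \ \in\End(M_J).
\]
By \eqref{identity}, we have $\sum_\lambda E_{k,\lambda}=\id$.

\begin{lem}\label{approx}
Let $x\in X$, let $(v^{(k)})$ be any $A$-system of $M_{x,J}$, and put
$Q_{k,\lambda}=\sum_{j\in N_\lambda}v_j^{(k)}\otimes v_j^{(k)*}$. Then
$E_{k,\lambda}-Q_{k,\lambda}$ is negligible for $|\cdot|_{x,J'}$.
\end{lem}
\begin{proof}
We drop the superscript $(k)$. We have
\[
 E_{k,\lambda}v_j=\sum_m\sum_{a\in Z_{k,\lambda}}(\pi_{-a}f_m)(v_j)\,\pi_ae_m .
\]
The function $(\pi_{-a}f_m)(v_j)$ has degree $A_j-a$. Both this function and
$\pi_ae_m$ have norm at most $C^k$ on $J$, for a constant $C$. If
$j\notin N_\lambda$, then Lemma \ref{decay} and \eqref{far} give
$|E_{k,\lambda}v_j|_{x,J'}\leq C^{2k}q^{\ell_k/2}$, which is negligible. If
$j\in N_\lambda$, it follows that
$E_{k,\lambda}v_j-v_j=-\sum_{\mu\neq\lambda}E_{k,\mu}v_j$ is negligible. So
$(E_{k,\lambda}-Q_{k,\lambda})v_j$ is negligible for every $j$. Tensoring with
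$v_j^*$ and summing over $j$ proves the lemma.
\end{proof}

\begin{defn}
An endomorphism of $M_J$ is \emph{graded} if it commutes with $\pi_a$ for all $k$
and all $a\in G_k$. A family $(\Pi_\lambda)$ of orthogonal idempotents in
$\End(M_J)$ with sum $\id$ is \emph{adapted} if every fiber $M_{x,J}$ has an
$A$-system with $\Pi_\lambda v_j^{(k)}=v_j^{(k)}$ for all $k$, $\lambda$ and
$j\in N_\lambda$.
\end{defn}

A graded endomorphism is graded on each fiber, since the $\HH(x)$-span of the
image of $M_J$ is dense in $M_{x,J}$.

\begin{prop}\label{projectors}
The limits $\Pi_\lambda=\lim_kE_{k,\lambda}$ exist in $\End(M_{J'})$. They are
graded and form an adapted family.
\end{prop}
\begin{proof}
Let $x\in X$. By Proposition \ref{constancy}, $M_{x,J}$ has an $A$-system
$(v^{(k)})$. Apply Lemma \ref{approx} to it and to the shifted system
$(v^{(k+1)})$. We find that $E_{k+1,\lambda}-Q_{k+1,\lambda}$ and
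$E_{k,\lambda}-Q_{k+1,\lambda}$ are negligible for $|\cdot|_{x,J'}$, and hence so
is $E_{k+1,\lambda}-E_{k,\lambda}$. Letting $x$ run over the finite set $\cS$, we
see that this difference is negligible for $|\cdot|_{J'}$. Thus $\Pi_\lambda$
exists and $\Pi_\lambda-E_{k,\lambda}$ is negligible.

It follows that $\Pi_\lambda-Q_{k,\lambda}$ is negligible on the fiber over any
$x$. So the $\Pi_\lambda$ are orthogonal idempotents with sum $\id$ on every
fiber, and therefore on $M_{J'}$. The endomorphism $E_{k,\lambda}$ preserves
degrees in $G_k$, hence also in $G_h$ for $h\leq k$. So $\Pi_\lambda$ is graded.

Finally, for $j\in N_\lambda$ put $u_j^{(k)}=\Pi_\lambda v_j^{(k)}\in M_{x,J'}$.
This vector has degree $A_j\bmod p^k$, and
$u_j^{(k)}-v_j^{(k)}=(\Pi_\lambda-Q_{k,\lambda})v_j^{(k)}$ is negligible. Hence
$u^{(k)}=v^{(k)}g_k$ with $|g_k-1|_{x,J'}<1$ for large $k$. Such a matrix $g_k$
is invertible with $|g_k^{\pm1}|_{x,J'}\leq1$, so $u^{(k)}$ is a frame of size at
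most that of $v^{(k)}$. These frames give the required $A$-system.
\end{proof}

\begin{lem}\label{vanishing}
Let $J\subset I$ be any box, let $(\Pi_\lambda)$ and $(\Pi'_\lambda)$ be adapted
families in $\End(M_J)$, and let $\phi\in\End(M_J)$ be graded. Then
$\Pi'_\mu\phi\,\Pi_\lambda=0$ for $\mu\neq\lambda$. In particular,
$\Pi_\lambda=\Pi'_\lambda$ for all $\lambda$.
\end{lem}
\begin{proof}
Fix $x\in X$, and take $A$-systems $v$ and $u$ of $M_{x,J}$ for $(\Pi_\lambda)$
and $(\Pi'_\lambda)$ respectively. On this fiber we have, for every $k$,
\[
 \Pi'_\mu\phi\,\Pi_\lambda=\sum_{i\in N_\mu,\ j\in N_\lambda}
 u_i^{(k)*}\bigl(\phi v_j^{(k)}\bigr)\;u_i^{(k)}\otimes v_j^{(k)*}.
\]
All factors grow at most exponentially on $J$, and the scalar factor has degree
$A_j-A_i$, where $\la A_j-A_i\ra_k\geq\ell_k$. By Lemma \ref{decay}, the right
side is negligible on any box $J'\Subset J$. The left side does not depend on
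$k$, so it vanishes on $J'$, and hence on $J$ because $\HH(x)_J\to\HH(x)_{J'}$ is
injective. As $x$ is arbitrary, the first assertion follows. Taking $\phi=\id$
gives $\Pi_\lambda=\Pi'_\lambda\Pi_\lambda=\Pi'_\lambda$.
\end{proof}

\subsection{The generalized $p$-adic Fuchs theorem for relative $\nabla$-modules}

\begin{thm}\label{general}
Let $X$ be a connected reduced rigid space over $K$, let $I$ be an open
polysegment, and let $P$ be a relative $\nabla$-module on $\ran I$ satisfying the
Robba condition. Let $A$ be an exponent of $P$ and $(N_\lambda)$ a separated
partition for $A$, for example a Liouville partition.
\begin{enumerate}
\item There is exactly one decomposition $P=\bigoplus_\lambda P_\lambda$ into
relative $\nabla$-modules such that $\sA_\lambda$ is an exponent of $P_\lambda$.
\item Let $\Sp(R)\subset X$ be a connected affinoid subdomain and $J\subset I$ a
box. Let $D$ be a bounded $K$-linear operator on $M_J$ which commutes with
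$\theta_1,\dots,\theta_n$ and satisfies $D(gv)=\partial(g)v+gD(v)$ for a
derivation $\partial$ of $R_J$. Then $D$ preserves the sections of each
$P_\lambda$.
\end{enumerate}
\end{thm}
\begin{proof}
We may assume that there are at least two parts. Every box in $I$ lies in the
interior of a larger one. So, over every connected affinoid subdomain of $X$ and
every box in $I$, Proposition \ref{projectors} provides an adapted family of
graded idempotents. By Lemma \ref{vanishing} it is the only adapted family.
Adaptedness is preserved when the affinoid or the box shrinks. Hence these
families glue to idempotents $\Pi_\lambda$ of $P$. Put $P_\lambda=\Pi_\lambda P$.

Let $D$ be as in 2 and let $\mu\neq\lambda$. The operator
$\phi=\Pi_\mu D\Pi_\lambda$ is $R_J$-linear, because $\Pi_\mu\Pi_\lambda=0$. It
is graded by Lemma \ref{grading}. Lemma \ref{vanishing} now gives
$\phi=\Pi_\mu\phi\,\Pi_\lambda=0$, which proves 2.

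Taking $D=\theta_\nu$, we see that $P_\lambda$ is a relative $\nabla$-module. As
the family is adapted, the fibers of $P_\lambda$ have $\sA_\lambda$-systems on
all boxes. So $\sA_\lambda$ is an exponent of $P_\lambda$ by Proposition
\ref{constancy}.

Conversely, take any decomposition as in 1. Proposition \ref{constancy}, applied
to the summands, gives $\sA_\lambda$-systems on all fibers and boxes, and their
union is an $A$-system. The projectors of this decomposition are therefore
adapted, and they equal the $\Pi_\lambda$ by Lemma \ref{vanishing}.
\end{proof}

\subsection{The $p$-adic Fuchs theorem for log-$\nabla$-modules}

Let $X$ be a smooth rigid space, and let $z_1,\dots,z_l\in\Gamma(X,\OO_X)$ have
smooth zero loci which meet transversally. The sheaf $\omega^1_X$ is obtained
from $\Omega^1_{X/K}$ by adjoining symbols $\dlog z_i$ with the relations
$z_i\dlog z_i=dz_i$. It is locally free, since locally the $z_i$ which are not
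units form part of a system of coordinates. A \emph{log-$\nabla$-module} on
$\ran I$ with respect to $z_1,\dots,z_l$ is a vector bundle $P$ with an
integrable $K$-linear connection
\[
 \nabla:P\longrightarrow P\otimes\Bigl(\mathrm{pr}_X^*\,\omega^1_X\oplus
 \bigoplus_{\nu=1}^n\OO\cdot\dlog t_\nu\Bigr).
\]
Its Robba condition and its exponents are by definition those of the underlying
relative $\nabla$-module.

\begin{thm}[\cite{W2} Theorem 4.18]\label{main}
Let $X$ and $z_1,\dots,z_l$ be as above, with $X$ connected, and let $I$ be an
open polysegment. Let $P$ be a log-$\nabla$-module on $\ran I$ which satisfies
the Robba condition and has an exponent $A$ with non-Liouville differences. Then
$P$ has exactly one decomposition into log-$\nabla$-modules
\[
 P=\bigoplus_{\lambda\in(\ZZ_p/\ZZ)^n}P_\lambda
\]
such that each nonzero $P_\lambda$ has an exponent whose entries all lie in the
class $\lambda$.
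\end{thm}
\begin{proof}
The nonempty sets among $N_\lambda=\{j:A_j\in\lambda\}$ form a separated
partition, and $X$ is reduced. So Theorem \ref{general} decomposes the underlying
relative $\nabla$-module; we put $P_\lambda=0$ when $N_\lambda$ is empty.

We check that $\nabla$ preserves the summands. Work over a box $J$ and a
connected affinoid $\Sp(R)$ on which $\omega^1_X$ has a basis $(\eta_s)$. Write
\[
 \nabla v=\sum_sD_sv\otimes\eta_s+\sum_\nu\theta_\nu v\otimes\dlog t_\nu .
\]
Each $D_s$ satisfies the Leibniz rule for a bounded derivation $\partial_s$ of
$R$, acting on $R_J$ through the coefficients. It is bounded, since
$D_sv=\sum_m\bigl(\partial_s(f_m(v))e_m+f_m(v)D_se_m\bigr)$. The coefficient of
$\eta_s\wedge\dlog t_\nu$ in the curvature is $[D_s,\theta_\nu]$ up to sign, so
$D_s$ commutes with every $\theta_\nu$. By part 2 of Theorem \ref{general}, each
$P_\lambda$ is a log-$\nabla$-submodule.

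For uniqueness, let $P=\bigoplus_\lambda P'_\lambda$ be another such
decomposition, and let $B_\lambda$ be an exponent of $P'_\lambda$ with entries in
$\lambda$. Let $B$ be the union of the $B_\lambda$. By Proposition
\ref{constancy}, a fiber $M_{x,J}$ has both an $A$-system and a $B$-system. Thus
$d_k(A,B)=O(k)$ by Lemma \ref{compare}. By Lemma \ref{weak}, the tuples
$B_\lambda$ and $\sA_\lambda$ have the same length for each $\lambda$. Their
entries differ by elements of $\ZZ^n$, so they are weakly equivalent. Hence
$\sA_\lambda$ is an exponent of $P'_\lambda$, and $P'_\lambda=P_\lambda$ by part
1 of Theorem \ref{general}.
\end{proof}

\begin{rmk}
Theorem \ref{general} also yields the decompositions over dagger spaces in
\cite{W2} Corollaries 5.15 and 5.20, without their constancy hypotheses. There
the Robba condition means that, locally on the base, the module extends to one
with the Robba condition over a fringe algebra and a larger polysegment. A fringe
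algebra is an affinoid subring of the dagger algebra. It is therefore reduced and
has no nontrivial idempotents whenever the dagger algebra has these properties,
and the theorem applies to the extension. The projectors of any other
decomposition are defined on a sufficiently small extension. So the local
decompositions are unique, and they glue. For an absolute connection over the
dagger disc with coordinate $s$, the operator $\nabla(\partial_s)$ is also
defined on a sufficiently small extension, and it preserves the summands by part
2 of the theorem.
\end{rmk}

\end{document}
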